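# An explicit formula for the unweighted fourth moment of the Riemann zeta-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motohashi's spectral decomposition of the fourth moment, both in its original form and in that of Bruggeman and Motohashi, requires a holomorphic weight. We prove a version for all integrable weights of moderate decay, and so obtain an exact spectral expression for $\int_0^T|\zeta(\frac12+it)|^4dt$. The series is corrected by an explicit term and summed by Riesz means of any positive order. We show that neither modification can be dropped. We also prove a finite version, which is the analogue for the fourth moment of Atkinson's formula.

Section 1 recalls the known formula and states the results. Section 2 deals with its integral kernels. In Sections 3 and 4 we find the mean density of the spectral weights, for the discrete and then for the principal series. Section 5 passes to the limit and gives the exact formula. Section 6 gives the finite one.

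Throughout, $\varepsilon>0$ is arbitrarily small and $J$ arbitrarily large, and implied constants may depend on them. The letter $C$ denotes an absolute constant, not always the same, and $\gamma$ is Euler's constant.

## 1. Explicit formula

For an even real weight $g$ put
$$
Z(t)=\zeta(\tfrac12+it)^2\zeta(\tfrac12-it)^2,\qquad \mathcal M_4(\zeta;g)=\int_{-\infty}^\infty Z(t)g(t)\,dt .
$$
Atkinson [1] expressed the mean square of $\zeta$ over $[0,T]$, with no weight, by two finite sums and an error $O(\log^2T)$. Motohashi [14], [15] found a counterpart for the fourth moment, and Bruggeman and Motohashi [4] derived it from the spectral structure of $L^2(\mathrm{PSL}_2(\mathbb Z)\backslash \mathrm{PSL}_2(\mathbb R))$. In these works $g$ is holomorphic. The unweighted moment is then reached through inequalities between weighted ones [9], [5].

We use the normalizations of [4, (1.12)–(1.17)]. The orthonormal Hecke–Maass cusp forms of level one have eigenvalues $\frac14+\kappa_j^2$, first coefficients $\rho_j(1)$ and Hecke series $H_j$. For holomorphic forms of weight $2\ell$ we write $\rho_{j,\ell}(1)$ and $H_{j,\ell}$, and $t_{j,\ell}(n)$ for the Hecke eigenvalues. Put
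$$
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad \alpha_{j,\ell}=\frac{\Gamma(2\ell)|\rho_{j,\ell}(1)|^2}{2^{4\ell-1}\pi^{2\ell+1}},
$$
$$
A(y)=\sum_{\kappa_j\le y}\alpha_jH_j(\tfrac12)^3+\frac2\pi\int_0^y\frac{|\zeta(\frac12+it)|^6}{|\zeta(1+2it)|^2}dt,\qquad
B(y)=\sum_{\ell-\frac12\le y}\sum_j\alpha_{j,\ell}H_{j,\ell}(\tfrac12)^3 .
$$
Both functions are non-decreasing [11], [12], and only even $\ell$ contribute to $B$.

The positive variables $x$ and $\rho$ are always tied by
$$
\sinh\rho\,\sinh\tfrac x2=1,\qquad\text{that is,}\qquad x=2\log\coth\tfrac\rho2 .
$$
With $G(x)=\int g(t)\cos(xt)\,dt$ and the Legendre function $Q$, set
$$
\begin{aligned}
\Lambda_A(y;g)&=\int_0^\infty G(x)\sum_\pm\Big(1\mp\frac1{\sin\pi iy}\Big)Q_{\pm iy-\frac12}(\cosh\rho)\,d\rho,\\
\Lambda_B(y;g)&=4\int_0^\infty G(x)\,Q_{y-\frac12}(\cosh\rho)\,d\rho .
\end{aligned}\tag{1.1}
$$
These are the transforms [4, (1.24)], with $r=\sinh^2(\rho/2)$. Theorem A of [4], of which Theorem B there is a reformulation, reads as follows.

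**Theorem A** (Motohashi). *If $g$ is entire and of fast decay in horizontal strips, then*
$$
\mathcal M_4(\zeta;g)=\int Rg\,dt-\Pi(g)+\int_0^\infty\Lambda_A(y;g)\,dA(y)+\int_0^\infty\Lambda_B(y;g)\,dB(y),
$$
*where $\Pi(g)=2\pi\,\mathrm{Re}\{(\gamma-\log2\pi)g(\frac i2)+\frac i2g'(\frac i2)\}$.*

Here $R(t)$ is a fixed polynomial in the functions $(\Gamma^{(p)}/\Gamma)(\frac12\pm it)$, $p\le4$. It is even, and for $|\mathrm{Im}\,t|\le\frac14$ it is regular and $O(\log^4(|t|+2))$. We write $E_2(T)=\int_0^T(Z-R)\,dt$, which is the usual error term up to $O(\log^5T)$.

To treat general weights we need
$$
P(y)=2\mathop{\rm Res}_{\sigma=0}\zeta(1+\sigma)^4\Big(\frac y{2\pi}\Big)^{2\sigma}=\frac83\log^3\frac y{2\pi}+16\gamma\log^2\frac y{2\pi}+\cdots,
$$
$$
g_A(y)=-i\int g(t)\Gamma(\tfrac12+it)^2\sinh(\pi t)\,y^{-2it}dt,\qquad g_B(y)=\int g(t)\Gamma(\tfrac12+it)^2y^{-2it}dt .
$$
For $X=A,B$ and $\delta\ge0$ put
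$$
\mathcal S_X(K,\delta)=\int_0^K\Big(1-\frac yK\Big)^\delta\Big\{\Lambda_X(y;g)\,dX(y)-\frac1{\pi^2}P(y)g_X(y)\,dy\Big\}.
$$

**Theorem C.** *There is an absolute constant $C$ such that the following holds whenever $\int|g(t)|(1+|t|)^Cdt<\infty$. For every $\delta>0$ the two limits below exist, and*
$$
\mathcal M_4(\zeta;g)=\int Rg\,dt+\lim_{K\to\infty}\mathcal S_A(K,\delta)+\lim_{K\to\infty}\mathcal S_B(K,\delta).\tag{1.2}
$$
*This also holds for $\delta=0$ if, in each limit, $K$ runs through a suitable sequence. The two sequences are independent of $g$ and meet every large dyadic interval.*

For the weights of Theorem A, the subtracted terms tend in total to $\Pi(g)$, as a comparison of the two formulas shows. For the characteristic function $\mathbf 1_T$ of $[-T,T]$, (1.2) is an exact formula for $2E_2(T)$.

One would prefer to have no subtraction and no summation method. This is impossible.

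**Theorem D.** (i) *Let $g$ be as in Theorem C. If $\int_0^K\Lambda_A\,dA+\int_0^K\Lambda_B\,dB$ is bounded in $K$, then $g$ agrees almost everywhere with a function regular for $|\mathrm{Im}\,t|<\frac12$. In particular the spectral side of Theorem A diverges for every non-zero integrable weight of compact support.*

(ii) *For $g=\mathbf 1_T$, $T>0$, the quantity $\mathcal S_B(K,0)$ is unbounded in $K$.*

As in Atkinson's formula, the tail of the spectrum may instead be exchanged for a finite arithmetic sum. Put $\Lambda_T(y)=\frac12\Lambda_A(y;\mathbf 1_T)$ and $x_y=2\,\mathrm{arsinh}(y/2T)$. Let $V$ be a fixed smooth function with $V(s)=1$ for $s\le-1$ and $V(s)+V(-s)=1$.

**Theorem E.** *Let $\xi$ lie in a fixed compact subset of $(0,\infty)$, and put $N=2T\sinh(\xi/2)$. Then*
$$
E_2(T)=\int_0^N\Lambda_T(y)\,dA(y)+4\sum_{\substack{mn\le(T/2\pi)^2\\ m>e^\xi n}}\frac{d(m)d(n)}{\sqrt{mn}}\,\frac{\sin(T\log(m/n))}{\log(m/n)}+O(T^{\frac16+\varepsilon}).\tag{1.3}
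$$
*Now let $0<\tau\le\xi/2$, and replace the conditions $y\le N$, $m>e^\xi n$, $mn\le(T/2\pi)^2$ by the weights*
$$
V\Big(\frac{x_y-\xi}\tau\Big),\qquad V\Big(\frac{\xi-\log(m/n)}\tau\Big),\qquad V\Big(\frac{\log(4\pi^2mn/T^2)}\tau\Big).
$$
*Then the error is $O(T^\varepsilon\Omega)$, where $\Omega=1+\min(T^{1/6},T^{-1/3}\tau^{-1})$. It is $O(\log^4T)$ if $\tau$ is fixed.*

The error in (1.3) is well below the size of $E_2(T)$, which is not $o(T^{1/2})$; see [15]. The resemblance to Atkinson's formula appears from the stationary phase approximation, which we shall not need:
$$
\Lambda_T(y)=\frac{\pi}{x_y\sqrt{2yT}}\Big(1+\frac{y^2}{4T^2}\Big)^{-\frac14}\Big\{\cos\Big(Tx_y+y\,\mathrm{arsinh}\frac{2T}y\Big)+O\Big(\frac1y\Big)\Big\},\qquad 1\le y\ll T.
$$

Besides Theorem A and a formula of Kuznetsov quoted in Section 3, we use two known estimates. The first was conjectured by Ivić [8] and proved by Qi [17]: for a cubic polynomial $P_3$,
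$$
A(K)=K^2P_3(\log K)+O(K^{1+\varepsilon}).\tag{1.4}
$$
The second follows from Iwaniec [10] and the classical fourth moment bound: for $T,M\ge1$,
$$
\int_{T-M}^{T+M}Z(t)\,dt\ll (TM)^\varepsilon(M+T^{2/3}).\tag{1.5}
$$
The classical bound and the functional equation also give
$$
\int_{-H}^H|Z(t+i\sigma)|\,dt\ll H^{1+2|\sigma|+\varepsilon},\qquad H\ge1,\ |\sigma|\le\tfrac18.\tag{1.6}
$$

**Remark.** Theorem A has been extended to number fields and to other local test data by Nelson [16] and Wu [18], and inverted by Kwan [13]. In those works the spectral side converges absolutely. We know of no earlier version that admits a characteristic function as weight. Lemma 3 below is a form of Frolenkov's identity [6], and its derivation follows his idea. The arithmetic sum in (1.3) is a part of the one in Heath-Brown's treatment of the fourth moment [7].

## 2. Kernels

We start from the classical representation, valid for $\mathrm{Re}\,\nu\ge0$,
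$$
Q_{\nu-\frac12}(\cosh\rho)=\int_\rho^\infty\frac{e^{-\nu v}\,dv}{\sqrt{2\cosh v-2\cosh\rho}}=e^{-\nu\rho}q(\rho,\nu),\tag{2.1}
$$
$$
q(\rho,\nu)=\int_0^\infty\frac{e^{-\nu v}\,dv}{2\sqrt{\sinh(v/2)\sinh(\rho+v/2)}} .
$$
For $\nu=\ell-\frac12$ and $0<\theta<\pi$ we have $Q_{\ell-1}(\cos\theta)=\mathrm{Re}\{e^{-i\nu\theta}q(i\theta,\nu)\}$.

**Lemma 1.** *For $\mathrm{Re}\,\nu\ge0$, $|\nu|\ge1$ and $\rho>0$,*
$$
\partial_\rho^a\partial_\nu^b\,q(\rho,\nu)\ll\min(1,\rho)^{-a}|\nu|^{-b}|\nu\sinh\rho|^{-1/2}.\tag{2.2}
$$
*If $b=0$ and $\rho\ll1$, this holds for $0<|\nu|\le1$ as well. For $\rho\asymp1$, the function $q-(\pi/(2\nu\sinh\rho))^{1/2}$ satisfies (2.2) with an extra factor $|\nu|^{-1}$. For real $\nu\ge1$, the function $q(i\theta,\nu)$ satisfies (2.2) with $\sin\theta$ in place of both $\sinh\rho$ and $\min(1,\rho)$.*

*Proof.* Turn the path to $\arg v=-\frac12\arg\nu$. On it we have $\mathrm{Re}(\nu v)\gg|\nu v|$, $|\sinh(v/2)|\gg|v|$, $|\sinh(\rho+v/2)|\ge\sinh\rho$ and $\coth(\rho+v/2)\ll\min(1,\rho)^{-1}$. Differentiation under the integral sign gives (2.2). Expansion at $v=0$ gives the asymptotic form. For $\rho=i\theta$ keep the real path and use $|\sinh(i\theta+v/2)|\ge\sin\theta\cosh(v/2)$. ∎

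Let $\Lambda_X(y,z)$ denote (1.1) with $G(x)=e^{-zx/2}=\tanh^z(\rho/2)$. It is regular for $\mathrm{Re}\,z>-1$. For integrable $g$, Fubini's theorem gives
$$
\Lambda_X(y;g)=\int g(t)\Lambda_X(y,2it)\,dt.\tag{2.3}
$$
Put
$$
\lambda_A(z)=-\Gamma\Big(\frac{1+z}2\Big)^2\sin\frac{\pi z}2,\qquad\lambda_B(z)=2\Gamma\Big(\frac{1+z}2\Big)^2 .
$$

**Lemma 2.** *For $-\frac14\le\mathrm{Re}\,z\le3$ and $y>0$,*
$$
\Lambda_X(y,z)=\lambda_X(z)y^{-1-z}\mathbf 1_{y\ge1}+O\big((1+|z|)^C(1+y)^{-5/2}\big).
$$

*Proof.* Insert (2.1), exchange the integrations, and put $\sinh(\rho/2)=S\sin\theta$ with $S=\sinh(v/2)$. This gives
$$
L(\nu):=\int_0^\infty\tanh^z\tfrac\rho2\;Q_{\nu-\frac12}(\cosh\rho)\,d\rho=\int_0^\infty e^{-\nu v}f(v)\,dv,
$$
$$
f(v)=\int_0^{\pi/2}\frac{(S\sin\theta)^z\,d\theta}{(1+S^2\sin^2\theta)^{(z+1)/2}} .
$$
For $v\ge1$ we have $f^{(j)}(v)\ll(1+|z|)^jve^{-v/2}$. For $v\le2$, the function $f(v)-(v/2)^z\int_0^{\pi/2}\sin^z\theta\,d\theta$ has $j$-th derivative $O((1+|z|)^{j+1}v^{\mathrm{Re}\,z+2-j})$.

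Treat the leading power by Euler's integral. In the remainder, cut at $v=1/|\nu|$ and integrate by parts three times. With the duplication formula we get, for $|\nu|\ge1$,
$$
L(\nu)=\tfrac12\Gamma\big(\tfrac{1+z}2\big)^2\nu^{-1-z}+O\big((1+|z|)^C|\nu|^{-5/2}\big).
$$
Also $L(\nu)\ll1$, and $(L(iy)-L(-iy))/\sin\pi iy\ll e^{-y}$ for all $y>0$. Now apply (1.1). ∎

## 3. Discrete series

Let $\ell\ge12$ be even, $\nu=\ell-\frac12$, and let $Q=Q_{\ell-1}$, an even function on $\mathbb R\setminus\{\pm1\}$. The numbers $\omega_j=\pi^2\alpha_{j,\ell}/\nu$ are the usual harmonic weights. Kuznetsov's formula for the twisted second moment ([2, Theorem 4.2], in the limit $u,v\to0$) states that
$$
\begin{aligned}
\sum_j\omega_jt_{j,\ell}(h)H_{j,\ell}(\tfrac12)^2={}&\frac{2d(h)}{\sqrt h}\Big(2\frac{\Gamma'}\Gamma(\ell)+2\gamma-\log(4\pi^2h)\Big)\\
&+\frac4{\sqrt h}\sum_{\substack{m+n=h\\ mn\ne0}}d(|m|)d(|n|)\,Q\Big(\frac{m-n}h\Big).
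\end{aligned}\tag{3.1}
$$
The kernels $\phi_\ell(u)$ and $\Phi_\ell(u)$ of [2] are $4Q(1-2u)$ and $4Q(2/u-1)$. For real $x$ put
$$
U_w(x)=(2\cosh\tfrac x2)^{-w}Q(\tanh\tfrac x2)+|2\sinh\tfrac x2|^{-w}Q(\coth\tfrac x2),\qquad \hat U_1(t)=\int U_1(x)e^{itx}dx .
$$

**Lemma 3.** *We have*
$$
\sum_j\omega_jH_{j,\ell}(\tfrac12)^3=P(\nu)+2\int_{-\infty}^\infty Q(1+2r)\frac{\log|1+r|}{|r|}\,dr+\frac2\pi\int Z(t)\hat U_1(t)\,dt+O(\ell^{-2+\varepsilon}).
$$

*Proof.* Multiply (3.1) by $h^{1/2-w}$, with $2<w<3$, and sum over $h$. The left side is entire in $w$. The last term gives
$$
4\sum_{m,n\ge1}\frac{d(m)d(n)}{(mn)^{w/2}}U_w\Big(\log\frac mn\Big)=\frac4{2\pi i}\int_{(0)}\zeta(\sigma)^2\zeta(\sigma')^2k(\sigma,\sigma')\,ds,\tag{3.2}
$$
where $\sigma=\frac w2-s$, $\sigma'=\frac w2+s$, and
$$
k(\sigma,\sigma')=\int U_w(x)e^{sx}dx=\int_{-\infty}^\infty Q(1+2r)|r|^{\sigma-1}|1+r|^{\sigma'-1}dr .
$$
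For $\mathrm{Re}\,\sigma,\mathrm{Re}\,\sigma'>0$ and $\mathrm{Re}\,w\le3$ this is regular and $O(|\mathrm{Im}\,s|^{-8})$. Hence (3.2) continues to $1<w<2$. There it equals the integral along the imaginary axis plus, by symmetry, eight times the residue of the integrand at $\sigma'=1$.

Neumann's formula $Q(1+2r)=\frac12\,\mathrm{p.v.}\int_0^1P_{\ell-1}(1-2u)(r+u)^{-1}du$, with the Legendre polynomial $P_{\ell-1}$, gives
$$
k(\sigma,1)=\frac\pi2\cot\frac{\pi\sigma}2\int_0^1P_{\ell-1}(1-2u)u^{\sigma-1}du=\cos^2\frac{\pi\sigma}2\,\Gamma(\sigma)^2\frac{\Gamma(\ell-\sigma)}{\Gamma(\ell+\sigma)} .
$$
Put
$$
F(\sigma)=\zeta(w-\sigma)^2\zeta(1-\sigma)^2(2\pi)^{2\sigma}\frac{\Gamma(\ell-\sigma)}{\Gamma(\ell+\sigma)} .
$$
By the functional equation, eight times the residue is
$$
-2\mathop{\rm Res}_{\sigma=w-1}F(\sigma)+8\zeta(w-1)^2\,\partial_2k(w-1,1).
$$
The first term on the right of (3.1) contributes exactly $-2\,\mathrm{Res}_{\sigma=0}F$.

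Let $w\to1$. The two residues of $F$ merge into
$$
2\mathop{\rm Res}_{\sigma=0}\zeta(1+\sigma)^4(2\pi)^{-2\sigma}\frac{\Gamma(\ell+\sigma)}{\Gamma(\ell-\sigma)}=P(\nu)+O(\ell^{-2+\varepsilon}).
$$
The other two terms tend to the stated integrals. ∎

Define
$$
\Delta_B(y)=B(y)-\frac1{2\pi^2}\int_0^yuP(u)\,du .
$$
By a *bump* we mean a smooth function supported in $[-1,1]$ whose derivatives of each order are $O(1)$.

**Lemma 4.** *For a bump $h$ and $K^\varepsilon\le Y\le K/2$,*
$$
\int h\Big(\frac{y-K}Y\Big)d\Delta_B(y)\ll K^{1+\varepsilon}\min\big(1,(K/Y^2)^{1/4}\big).\tag{3.3}
$$
*Consequently $\Delta_B(K)\ll K^{1+\varepsilon}$. Moreover $D_B(z)=\int_{[1,\infty)}y^{-1-z}d\Delta_B(y)$ continues regularly to $\mathrm{Re}\,z\ge-\frac15$, with polynomial growth.*

*Proof.* Multiply Lemma 3 by $\pi^{-2}\nu h((\nu-K)/Y)$ and sum over even $\ell$. By Poisson summation, the term $P(\nu)$ cancels the density subtracted in $\Delta_B$, up to a negligible error. By Lemma 1 and summation by parts,
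$$
\sum_{\ell\ \rm even}\nu h\Big(\frac{\nu-K}Y\Big)Q_{\ell-1}(\cos\theta)=\mathrm{Re}\{e^{-iK\theta}b(\theta)\},
$$
$$
(\sin\theta\,\partial_\theta)^ab\ll\frac{K^{1/2}Y}{\sqrt{\sin\theta}}(1+Y\sin\theta)^{-J}.
$$
The same sum with $Q_{\ell-1}(\cosh\rho)$ carries a factor $e^{-K\rho/2}$ in place of the oscillation. It follows that the $r$-integral contributes $O(K^{1/2+\varepsilon})$.

For the $t$-integral, cut the averaged kernel $U_1$ smoothly into pieces supported on intervals of bounded length. The pieces with $x\ll1$ are negligible, along with their first four derivatives, because $Y\ge K^\varepsilon$. By evenness consider a piece at large positive $x$, and put $\vartheta=e^{-x/2}$ and $H=1+K\vartheta$.

On this piece $\cos\theta=\tanh(x/2)$, so that $\theta\asymp\theta''(x)\asymp\vartheta$. The second derivative test and integration by parts bound its Fourier transform at $t+i\sigma$, for $0\le\sigma\le\frac18$, by
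$$
\vartheta^{2\sigma}K^{1/2}Y\vartheta^{1/2}(1+Y\vartheta)^{-J}H^{-1/2}(1+|t|/H)^{-3}.
$$
Move the $t$-integral to $\mathrm{Im}\,t=\sigma$ and use (1.6). The piece contributes
$$
\ll K^{1/2+\varepsilon}Y\vartheta^{1/2}(1+Y\vartheta)^{-J}H^{1/2}(\vartheta H)^{2\sigma}.
$$
The sum over all pieces is $O(K^{1+\varepsilon}(K/Y^2)^{2\sigma})$. Taking $\sigma=0$ and $\sigma=\frac18$ gives (3.3).

The characteristic function of $[0,K]$ is a sum of $O(\log K)$ functions of the kind in (3.3), up to a bounded initial part and a part supported within $O(K^\varepsilon)$ of $K$. The latter is handled by the monotonicity of $B$ and (3.3). This bounds $\Delta_B(K)$. For the last assertion use a dyadic partition and (3.3) with $Y\asymp K$. Each piece is $O((1+|z|)^CK^{-1/4-\mathrm{Re}\,z+\varepsilon})$. ∎

## 4. Principal series

For $1<\mathrm{Re}\,z\le3$ put
$$
S_X(z)=\int_0^\infty\Lambda_X(y,z)\,dX(y),\qquad S=S_A+S_B .
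$$
The integrals converge absolutely by Lemma 2, since $X(K)\ll K^{2+\varepsilon}$.

**Lemma 5.** *The function $S(z)-\Pi(z)$, where*
$$
\Pi(z)=\frac{4(\gamma-\log2\pi)z}{z^2-1}+\frac{8z}{(z^2-1)^2},
$$
*continues regularly to $-\frac15\le\mathrm{Re}\,z\le3$, with polynomial growth. For real $t$,*
$$
S(2it)+S(-2it)=2\big(Z(t)-R(t)\big).\tag{4.1}
$$

*Proof.* Let $2<z<3$, and let $\chi$ be an even bump equal to $1$ near $0$. Apply Theorem A to the weights $g_n$ whose transforms are
$$
G_n(x)=e^{-z|x|/2}\chi(x/n)+(1-e^{-z|x|/2})\chi(nx).
$$
These are smooth and compactly supported. The $L^1$-norms of $G_n$ and $G_n''$ are bounded. Hence $g_n(t)\ll(1+t^2)^{-1}$, and
$$
g_n(t)\to p_z(t)=\frac{2z}{\pi(z^2+4t^2)},\qquad\Pi(g_n)\to\Pi(p_z)=\Pi(z).
$$
As a function of $\rho$, the transform $G_n(x)$ has $j$-th derivative $O(\min(1,\rho)^{z-j})$, uniformly in $n$. Lemma 1 and integration by parts give $\Lambda_X(y;g_n)\ll y^{-1-z}$ for $y\ge1$. For $y<1$ the bound $O(1/y)$ suffices, as $dA(y)\ll y^2dy$ there. By dominated convergence,
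$$
S(z)-\Pi(z)=\int\big(Z(t)-R(t)\big)p_z(t)\,dt .
$$

The right side is regular for $\mathrm{Re}\,z>0$. When $0<\mathrm{Re}\,z<\frac14$, move the path to $\mathrm{Im}\,t=\frac18$, using (1.6). We obtain $(Z-R)(iz/2)$ plus an integral that is regular and odd in $z$ for $|\mathrm{Re}\,z|<\frac14$. Polynomial growth follows from these representations. Since $\Pi$ is odd, we get (4.1). ∎

**Lemma 6.** *There is a real constant $c$ such that*
$$
\Delta_A(y)=A(y)-\frac1{\pi^2}\int_0^yuP(u)\,du-cy
$$
*has the following properties. We have $\Delta_A(K)\ll K^{1+\varepsilon}$, and $D_A(z)=\int_{[1,\infty)}y^{-1-z}d\Delta_A(y)$ continues regularly to $\mathrm{Re}\,z\ge-\frac15$, with polynomial growth.*

*Proof.* Let $I(z)=\pi^{-2}\int_1^\infty P(y)y^{-z}dy$. This is a rational function whose only pole is at $z=1$. Put $\beta_A=1$, $\beta_B=\frac12$, $c_A=c$, $c_B=0$. For any choice of $c$, Lemma 2 gives
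$$
S_X(z)=e_X(z)+\lambda_X(z)\Big(D_X(z)+\beta_XI(z)+\frac{c_X}z\Big).\tag{4.2}
$$
Here $e_X$, the integral of the error in Lemma 2, is regular and of polynomial growth in $-\frac15\le\mathrm{Re}\,z\le3$.

At $z=1+s$ we have
$$
I(z)=\frac{16}{\pi^2s^4}\big(1+(2\gamma-\log2\pi)s+\cdots\big),\qquad \lambda_A(z)+\tfrac12\lambda_B(z)=\frac{\pi^2s^2}8(1-\gamma s+\cdots).
$$
The product has principal part $2s^{-2}+2(\gamma-\log2\pi)s^{-1}$, which is also that of $\Pi(z)$. By Lemmas 4 and 5, therefore, $\lambda_A(z)(D_A(z)+c/z)$ is regular and of polynomial growth in the strip.

For $-\frac15\le\mathrm{Re}\,z\le\frac32$, the only zero of $\lambda_A$ is a simple one at $z=0$, and $|\lambda_A(z)|\asymp|z|^{\mathrm{Re}\,z}$ for large $z$. So one choice of $c$ makes $D_A$ regular. Finally, the regularity of $D_A$ at $z=1$ identifies the polynomial in (1.4), and the bound for $\Delta_A$ follows. ∎

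## 5. Limit

By Lemmas 4 and 6 and Mellin inversion, a smooth $w$ supported in $[\frac12,2]$ satisfies
$$
\int w(y/K)\,d\Delta_X(y)\ll K^{4/5}\|w\|,\qquad\frac1K\int w(y/K)\Delta_X(y)\,dy\ll K^{4/5}\|w\|.\tag{5.1}
$$
Here $\|w\|$ is the maximum of a fixed number of derivatives of $w$.

*Proof of Theorem C.* Let $z=2it$ and $W(u)=(1-u)^\delta\mathbf 1_{u\le1}$. We claim that, for some $\eta=\eta(\delta)>0$,
$$
\int_{[1,\infty)}y^{-1-z}W(y/K)\,d\Delta_X(y)=D_X(z)+\mathbf 1_{\delta=0}\,\Delta_X(K)K^{-1-z}+O\big((1+|z|)^CK^{-\eta}\big).\tag{5.2}
$$

Fix a small $\mu>0$ and split $W=W_1+W_2$ by a smooth partition at distance $K^{-\mu}$ from $1$. Thus $W_2$ is supported in $[1-2K^{-\mu},1]$, while $W_1$ vanishes near $1$ and has $j$-th derivative $O(K^{j\mu})$.

The part with $W_1$ is a Mellin integral of $K^sD_X(z+s)$. Moving to $\mathrm{Re}\,s=-\frac15$ shows that it equals $D_X(z)+O((1+|z|)^CK^{-1/5+C\mu})$.

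In the part with $W_2$ we integrate by parts and use $\Delta_X(y)\ll y^{1+\varepsilon}$. If $\delta>0$, the variation of $W_2$ is $O(K^{-\delta\mu})$, and we get $O((1+|z|)K^{\varepsilon-\delta\mu})$. If $\delta=0$, we get three terms:

- the boundary term in (5.2);
- a term with the derivative of $y^{-1-z}$, which is $O((1+|z|)K^{\varepsilon-\mu})$;
- a term with the smooth function $W_2'$, which is $O((1+|z|)^CK^{-1/5+C\mu})$ by (5.1).

This proves (5.2).

By the second bound in (5.1), for large $K$ there are points $K<K'<K''<2K$ with $\Delta_X(K')\ge-CK^{4/5}$ and $\Delta_X(K'')\le CK^{4/5}$. All jumps of $\Delta_X$ are upward. Hence $|\Delta_X|\le CK^{4/5}$ at some point of $[K',K'']$. These points form the sequences of the theorem, and at them the boundary term in (5.2) is $O(K^{-1/5})$.

From now on, either $\delta>0$ or $K$ belongs to the relevant sequence. Let $\tilde W(s)=\Gamma(s)\Gamma(\delta+1)/\Gamma(s+\delta+1)$ be the Mellin transform of $W$. For $\mathrm{Re}\,z=0$ we have
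$$
I(z)=-\frac1{\pi^2}\int_0^1P(y)y^{-z}dy,\qquad\int_1^\infty y^{-1-z}W(y/K)\,dy=\frac1z+\tilde W(-z)K^{-z}+O(K^{-1}).
$$
In the integral of the error of Lemma 2, the factor $W(y/K)$ can be removed at a cost of $O((1+|z|)^CK^{-1/3})$. Combining these facts with (4.2) and (5.2), we obtain
$$
\begin{aligned}
\int_0^\infty\Lambda_X(y,z)W(y/K)\,dX(y)={}&S_X(z)+\frac{\beta_X\lambda_X(z)}{\pi^2}\int_0^\infty P(y)y^{-z}W(y/K)\,dy\\
&+c_X\lambda_X(z)\tilde W(-z)K^{-z}+O\big((1+|z|)^CK^{-\eta}\big).
\end{aligned}\tag{5.3}
$$

Multiply by $g(t)$ and integrate, using (2.3) and
$$
g_X(y)=\beta_X\int g(t)\lambda_X(2it)y^{-2it}dt .
$$
The function $\lambda_A(z)\tilde W(-z)$ is bounded on the imaginary axis. So the term with $c_X$ tends to $0$ by the Riemann–Lebesgue lemma. Therefore $\mathcal S_X(K,\delta)\to\int g(t)S_X(2it)\,dt$. Since $g$ is even, (4.1) gives (1.2). ∎

*Proof of Theorem D.* (i) Let $w\ge0$ be smooth and supported near $1$. By hypothesis and partial summation,
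$$
\sum_X\int\frac{w(y/K)}{P(y)}\Lambda_X(y;g)\,dX(y)\ll1
$$
for large $K$. By Lemma 2 and (5.1), the left side is $\pi^{-2}\int(g_A+g_B)(y)w(y/K)\,dy+O(1)$. Hence
$$
\int g(t)m(t)K^{-2it}dt\ll K^{-1},\qquad m(t)=\Gamma(\tfrac12+it)^2(1-i\sinh\pi t)\,\tilde w(1-2it),
$$
where $\tilde w$ is the Mellin transform of $w$.

For small $K$ the integral is bounded. By Fourier inversion, $gm$ is therefore the boundary value, as a distribution, of a function regular in $-\frac12<\mathrm{Im}\,t<0$. If the support of $w$ is close enough to $1$, then $m$ is regular and non-zero on any given bounded part of $-\frac12<\mathrm{Im}\,t\le0$. So $g$ is a boundary value from the lower half of the strip. Being even, it is also one from the upper half. The edge-of-the-wedge theorem proves (i).

(ii) For $g=\mathbf 1_T$, integration by parts gives
$$
g_B(y)=\frac{\mathrm{Re}\{i\Gamma(\frac12+iT)^2y^{-2iT}\}}{\log y}+O_T(\log^{-2}y).
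$$
Hence there are $a>0$ and arbitrarily large $K$ such that $|g_B(y)|\gg1/\log K$ on $[K,(1+a)K]$. By Lemma 4, some jump of $B$ in this interval is $\gg K\log^3K$. By Lemma 2, $\mathcal S_B(\cdot,0)$ jumps there by $\gg\log^2K$. ∎

**Remark.** Together, (4.1) and (5.3) expand $|\zeta(\frac12+it)|^4$ itself in the spectrum, with a power saving in $K$. We have not evaluated the constant $c$, which is invisible for integrable weights.

## 6. Truncation

The sharp cut in the spectrum will be handled by the following estimate.

**Lemma 7.** *Let $K\asymp T$, $\rho_0\asymp1$ and $T^\varepsilon\le Y\le T^{1/2}$. For a bump $h$,*
$$
\int h\Big(\frac{y-K}Y\Big)e^{\pm i\rho_0y}\,dA(y)\ll T^{1+\varepsilon}(1+YT^{-1/3}).
$$

*Proof.* By conjugation we may take the plus sign. Let $\chi$ be smooth, supported in a fixed compact subset of $(0,\infty)$, and equal to $1$ near $\rho_0$. Apply Theorem A to the real and imaginary parts of the weight $g$ with
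$$
G(x)=\chi(\rho)\sqrt{\sinh\rho}\int\Big(\frac uK\Big)^{1/2}h\Big(\frac{u-K}Y\Big)e^{iu(\rho_0-\rho)}du .
$$
By Lemma 1 and Fourier inversion, with an absolute constant $c'\ne0$,
$$
\Lambda_A(y;g)=c'K^{-1/2}h\Big(\frac{y-K}Y\Big)e^{i\rho_0y}+O\big((1+y^{-1})T^{-3/2}(1+|y-K|/Y)^{-J}\big).
$$
By (1.4) the error contributes $O(T^\varepsilon)$. Since $\int|G|\ll1$ and $\rho\asymp1$ on the support, $\Pi(g)$ and the discrete series contribute $O(1)$.

The function $G$ is $e^{-iK\rho}$ times an amplitude of size $Y$, concentrated on an interval of length $1/Y$. The second derivative test and integration by parts give, for some $t_0\asymp T$,
$$
g(t)\ll YT^{-1/2}\Big(1+\frac YT\big||t|-t_0\big|\Big)^{-J}.
$$
By (1.5), $\int(Z-R)g\,dt\ll T^{1/2+\varepsilon}(1+YT^{-1/3})$. The lemma follows. ∎

Let $\Sigma_1(\tau)$ and $\Sigma_2(\tau)$ be the two terms on the right of (1.3), with the weights of Theorem E. The value $\tau=0$ refers to (1.3) itself. For $\tau>0$ put
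$$
k_\tau(u)=-\frac1\pi\int_0^\infty V\Big(\frac{\xi-x}\tau\Big)\frac{\sin ux}x\,dx,\qquad\mathcal F(\tau)=\int Z(T+u)k_\tau(u)\,du .
$$
Then
$$
k_\tau(u)\ll(1+|u|)^{-1}(1+\tau|u|)^{-J},\qquad\int k_\tau(u)e^{iux}du=-\frac ixV\Big(\frac{\xi-|x|}\tau\Big).\tag{6.1}
$$

**Lemma 8.** *For $T^{-10}\le\tau\le\xi/2$ we have $\mathcal F(\tau)=\Sigma_2(\tau)+O(T^\varepsilon\Omega)$. The error is $O(1)$ if $\tau$ is fixed.*

*Proof.* Put
$$
\mathcal D(t)=\sum_{m,n}\frac{d(m)d(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{it}V\Big(\frac{\log(4\pi^2mn/T^2)}\tau\Big).
$$
By (6.1), $\Sigma_2(\tau)=2\int\mathcal D(T+u)k_\tau(u)\,du$. Mellin inversion gives
$$
\mathcal D(t)=\frac1{2\pi i}\int_{(1)}\zeta(\tfrac12+s+it)^2\zeta(\tfrac12+s-it)^2\Big(\frac T{2\pi}\Big)^{2s}v(s)\,ds,
$$
where $v(s)=-s^{-1}\int V'(\lambda)e^{s\tau\lambda}d\lambda$. The function $v$ is odd, has residue $1$ at $0$, and is $O(|s|^{-1}(1+\tau|s|)^{-J})$.

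Move the path to the imaginary axis. The poles at $s=\frac12\pm it$ contribute $O(T^{1+\varepsilon}(1+|t|)^{\varepsilon-1}(1+\tau|t|)^{-J})$. After integration against $k_\tau(t-T)$ this is $O(T^\varepsilon)$, and it is negligible for fixed $\tau$. Apart from these poles,
$$
2\mathcal D(t)-Z(t)=\frac1\pi\int\sqrt{Z(t+w)Z(t-w)}\;iv(iw)\sin\phi\;dw,
$$
$$
\phi=2w\log\frac T{2\pi}-2\theta(t+w)+2\theta(t-w),
$$
where $\theta$ is now the Riemann–Siegel function.

Let $t=T+u$ and $M=1+|u|+|w|$. By Stirling's formula, $\phi\ll|w|M/T$ if $M\le T/4$, and $\phi\ll|w|\log(T+M)$ always. Split $1+|u|$ and $1+|w|$ into dyadic ranges. Bound the square root by $Z(t+w)+Z(t-w)$, and apply (1.5) to the longer variable. Each block contributes
$$
\ll(TM)^\varepsilon\min\Big(1,\frac{M^2}T\Big)\Big(1+\frac{T^{2/3}}M\Big)(1+\tau M)^{-J}.
$$
The total is $O(T^\varepsilon\Omega)$, and it is $O(T^{-1/3+\varepsilon})$ for fixed $\tau$. ∎

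*Proof of Theorem E.* Put $\tau_0=T^{-1/2+\varepsilon}$, and suppose first that $\tau\ge\tau_0$. Let $g_1$ be the weight with transform
$$
G_1(x)=\frac{2\sin Tx}x\,V\Big(\frac{|x|-\xi}\tau\Big).
$$
Then $\mathbf 1_T(t)-g_1(t)=k_\tau(t-T)+k_\tau(-t-T)$, and Theorem A applies to $g_1$. The term $\Pi(g_1)$ is $O(1)$. So is the discrete series, because $\rho\gg1$ and $G_1\ll e^\rho$ on the support of $G_1$. Therefore
$$
E_2(T)=\frac12\int_0^\infty\Lambda_A(y;g_1)\,dA(y)+\mathcal F(\tau)+O\Big(\log^4T\cdot\log\big(2+\tfrac1\tau\big)\Big).\tag{6.2}
$$

We compare $\frac12\Lambda_A(y;g_1)$ with $V((x_y-\xi)/\tau)\Lambda_T(y)$. By Lemma 1, the phases in (1.1) are $\pm Tx\pm y\rho$. Since $dx/d\rho=-2\sinh(x/2)$, a stationary point occurs only at $x=x_y$.

If $y/N$ is smaller than a suitable constant, the difference involves only $x\ge\xi/2$. There the phases have derivative $\gg T/\rho$, and integration by parts gives $O((1+y^{-1})T^{-J})$. If $y/N$ is larger than a suitable constant, the difference involves only $x\le3\xi/2$, and it is $O(y^{-J})$ for the same reason. In the range $x\le1/T$ we keep $\sin(Tx)/x$ in the amplitude.

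For $y\asymp N$ we use the stationary phase expansion [3, Proposition 8.2], which applies because $\tau^2T\ge T^{2\varepsilon}$. Let $\rho_y$ correspond to $x_y$, and put $\varphi(y)=Tx_y+y\rho_y$. Then $\varphi'=\rho_y\asymp1$ and $\varphi^{(j)}\ll T^{1-j}$. Up to $O(T^{-J})$ we get
$$
\Lambda_T(y)=T^{-1}\mathrm{Re}\{e^{i\varphi(y)}a(y)\},\qquad a^{(j)}\ll T^{-j},\tag{6.3}
$$
$$
\tfrac12\Lambda_A(y;g_1)-V\Big(\frac{x_y-\xi}\tau\Big)\Lambda_T(y)=T^{-1}\mathrm{Re}\{e^{i\varphi(y)}r(y)\}.
$$
The function $r$ collects the terms of the expansion in which $V$ is differentiated. So it is supported in $|y-N|\ll\tau T$, and $r^{(j)}\ll(\tau^2T)^{-1}(\tau T)^{-j}$.

Cut $r$ smoothly into $O(\tau T^{1/2})$ pieces of length $T^{1/2}$. On each piece $e^{i\varphi}$ is a linear exponential times a function that can be absorbed in the bump. By Lemma 7 the total contribution is
$$
\ll T^{-1}(\tau^2T)^{-1}\cdot\tau T^{1/2}\cdot T^{7/6+\varepsilon}=T^{-1/3+\varepsilon}\tau^{-1}.
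$$
For fixed $\tau$ the trivial bound from (1.4) is $O(\log^3T)$. With (6.2) and Lemma 8, this proves the theorem for $\tau\ge\tau_0$.

Now let $0\le\tau<\tau_0$. It suffices to show that $\Sigma_i(\tau)-\Sigma_i(\tau_0)\ll T^{1/6+C\varepsilon}$ for $i=1,2$.

For $i=1$, the difference of the two cut-offs is a sum of $O(T^{C\varepsilon})$ bumps with widths between $T^\varepsilon$ and $T^{1/2}$, plus a bounded function supported within $O(T^\varepsilon)$ of $N$. Use (6.3), with Lemma 7 for the bumps and (1.4) for the last part.

For $i=2$ and $\tau\ge T^{-10}$, we have
$$
k_\tau(u)-k_{\tau_0}(u)\ll\min(\tau_0,|u|^{-1})(1+\tau|u|)^{-J}.
$$
So (1.5) gives $\mathcal F(\tau)-\mathcal F(\tau_0)\ll T^{1/6+C\varepsilon}$, and Lemma 8 applies.

Finally, if $\tau<T^{-10}$, then $\Sigma_2(\tau)$ and $\Sigma_2(T^{-10})$ differ only in terms with one value of $mn$ or one value of $m/n$. Those terms contribute $O(T^\varepsilon)$. ∎

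**Concluding Remark.** Theorems C and D determine the exact range of Riesz orders for which (1.2) holds, and they show that the correction term is needed. Theorem E falls short of Atkinson's formula in one respect: a logarithmic error is obtained only with smooth cut-offs. With sharp cut-offs the exponent $\frac16$ comes solely from (1.5) at $M=T^{1/2}$, and the proof gives $O(T^\varepsilon)$ if the fourth moment over such intervals is $O(T^{1/2+\varepsilon})$. We do not improve the bound $E_2(T)\ll T^{2/3}(\log T)^{10/3}$ of [5]. That would require cancellation among the terms with $\kappa_j$ near $T^{1/3}$.
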